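\documentclass[a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\labelenumi{{\rm(\roman{enumi})}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\Real{Re}
\newcommand\RR{\mathbb R}
\newcommand\BB{\mathbb B}
\newcommand\cS{\mathcal S}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\fh{\mathfrak h}
\newcommand\fe{\mathfrak e}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}

\title{Weyl asymptotics for resolvent differences of generalized Robin problems
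on rough domains with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotics of the $s$-numbers of the resolvent difference of two Robin
realizations of a second order elliptic expression on a bounded domain in $\RR^n$ which is
only Lipschitz or, more generally, chord-arc. The Weyl formula of order $k^{-3/(n-1)}$ is
proved when the difference of the Robin coefficients belongs to $L^1$ for $n=2,3$ and to
$L\log L$ for $n=4$, and these classes are shown to be optimal. For $n\ge5$ the formula holds
without any condition on the difference, both sides being possibly infinite. In particular,
for $n\ge5$ the resolvent difference is in the weak Schatten--von Neumann class of order
$(n-1)/3$ if and only if the difference of the coefficients is in $L^{(n-1)/3}$. The
positive parts of the individual coefficients may be arbitrary measurable functions, and
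complex and non-local terms are admitted.
\end{abstract}

%----------------------------------------------------------------------
\section{Introduction}

A change of the boundary condition of an elliptic operator on $\Omega\subset\RR^n$ changes
the resolvent by an operator which is concentrated near $\partial\Omega$. The $s$-numbers
$s_k$ of this operator are therefore governed by the dimension $d=n-1$ of the boundary. The
classical instance is M.\,Sh.~Birman's estimate $s_k=O(k^{-2/d})$ for the Dirichlet and
Neumann problems \cite{Bi}. Two Robin problems are closer to each other. J.~Behrndt,
M.~Langer, I.~Lobanov, V.~Lotoreichik and I.\,Yu.~Popov \cite{BLLLP} proved that the
resolvent difference $D$ of two, possibly non-local, Robin Laplacians on a bounded $C^\infty$
domain satisfies
\begin{equation}\label{eq:old}
  D\in\cS_p(L^2(\Omega))\qquad\text{for all }\,p>\frac d3\,.
\end{equation}
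The endpoint estimate $s_k(D)=O(k^{-3/d})$ was obtained by G.~Grubb \cite{Gr1} for bounded
coefficients, and in \cite{BLL} for non-local conditions. Grubb also found the asymptotics of
$s_k(D)$ for piecewise H\"older continuous coefficients. The most general result known to us
is due to G.~Rozenblum \cite{Ro2}, who admits unbounded coefficients and treats positive and
negative eigenvalues separately. In that work each of the two Robin coefficients has to define
a compact form on $H^1(\Omega)$, which in the Lebesgue scale means $L^{n-1}$ for $n\ge3$, and
non-smooth operators and boundaries are left for future study. For related problems more is
known: see \cite{Gr2} for the Dirichlet--Neumann difference on $C^{3/2+\eps}$ domains, and
\cite{Ro1} and \cite{FL} for Steklov and Robin eigenvalues on Lipschitz domains.

The aim of this paper is to remove the smoothness assumptions and to find the optimal
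conditions on the Robin coefficients. We describe the results for the Laplacian on a bounded
Lipschitz domain; they are proved for a class of domains that includes chord-arc domains, and
for operators $-\Div a\nabla$ whose measurable coefficients have boundary values almost
everywhere. Let $A_1$ and $A_2$ correspond to the boundary conditions
\[
  \frac{\partial f}{\partial\nu}+\alpha_jf+B_jf=0\quad\text{on }\partial\Omega,\qquad j=1,2,
\]
where $B_j$ is a bounded operator in $L^2(\partial\Omega)$ and $\alpha_j=\beta_j+b_j$. The
complex function $b_j$ satisfies the usual condition under which the operator is defined,
namely $b_j\in L^{n-1}$, or $b_j\in L\log L$ if $n=2$. The function $\beta_j\ge0$ is merely
measurable, and is put equal to $\infty$ wherever it enforces the Dirichlet condition. Set
$D=(A_1-\lambda)^{-1}-(A_2-\lambda)^{-1}$. We show in Theorem~\ref{thm:main} that
$s_k(D)=O(k^{-3/d})$ whenever
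\begin{equation}\label{eq:cond}
  \alpha_2-\alpha_1\in
  \begin{cases}
    L^1(\partial\Omega), & n=2,3,\\
    L\log L(\partial\Omega), & n=4,\\
    L^{d/3}(\partial\Omega), & n\ge5.
  \end{cases}
\end{equation}
If, in addition, $B_2-B_1$ is compact, then
\begin{equation}\label{eq:weyl}
  \lim_{k\to\infty}k^{3/d}s_k(D)
  =\frac12\bigg(\frac{\omega_d}{(2\pi)^d}\int_{\partial\Omega}
  |\alpha_2-\alpha_1|^{d/3}\,d\sigma\bigg)^{3/d},
\end{equation}
where $\omega_d$ is the volume of the unit ball in $\RR^d$. Formula \eqref{eq:weyl} also holds
whenever the integral diverges. Hence for $n\ge5$ it holds for all pairs $\alpha_1,\alpha_2$;
see Corollary~\ref{cor:iff}. For $n\le4$ this is false: by Theorem~\ref{thm:sharp} the spaces
in \eqref{eq:cond} cannot be replaced by any larger Orlicz class. To our knowledge,
\eqref{eq:weyl} is new on Lipschitz domains even for constant $\alpha_j$, and the conditions
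\eqref{eq:cond} are new even on a ball.

The proof of \eqref{eq:old} rests on $H^2$-regularity up to the boundary, which is not
available here. We use Gaussian heat kernel bounds instead, together with a blow-up at almost
every boundary point, in the spirit of the heat trace asymptotics in \cite{Br,FL}. The upper
estimate adapts the splitting argument of M.~Cwikel \cite{Cw}. The role of $L\log L$ in
critical dimensions goes back to M.\,Z.~Solomyak \cite{So}, and Euclidean estimates of this
type for singular measures are the basis of \cite{Ro2}. The passage from bounded to unbounded
weights is the perturbation scheme of Birman and Solomyak \cite{BS}. The terms $b_j$ and $B_j$
are handled by the resolvent expansion used in \cite{Gr1,Ro2}.

%----------------------------------------------------------------------
\section{Robin forms and heat kernels on the boundary}

In this section we fix the setting and describe the boundary values of the heat kernel for
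small times. Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded domain and put $d=n-1$,
$\Sigma=\partial\Omega$ and $\delta(y)=\dist(y,\Sigma)$. We denote by $\sigma$ the
$d$-dimensional Hausdorff measure on $\Sigma$ and by $\BB(x,r)$ an open ball. For a compact
operator $K$ we write $\|K\|_p=(\sum_ks_k(K)^p)^{1/p}$, $p>0$.

\begin{definition}\label{def:adm}
The domain $\Omega$ is called \emph{admissible} if
\begin{enumerate}
\item $cr^d\le\sigma(\BB(x,r))\le Cr^d$ for $x\in\Sigma$ and $0<r\le1$;
\item there is a bounded extension operator $E\colon H^1(\Omega)\to H^1(\RR^n)$;
\item $\sigma$-almost every point of $\Sigma$ belongs to the reduced boundary of $\Omega$.
\end{enumerate}
\end{definition}

Lipschitz domains are admissible. So are chord-arc domains, i.e.\ non-tangentially accessible
domains satisfying (i): for these (ii) is Jones' theorem \cite{Jo}, and (iii) follows from the
corkscrew conditions and Federer's theorem \cite[Theorem~16.2]{Ma}.

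From now on $\Omega$ is admissible. By (i), for all $r>0$ and $z\in\RR^n$,
\begin{equation}\label{eq:geom}
  \sigma(\BB(z,r))\le Cr^d,\qquad |\{y\in\Omega\colon\delta(y)<r\}|\le Cr .
\end{equation}
By (ii) and \cite[Theorem~2]{HKT} we have $|\BB(x,r)\cap\Omega|\ge cr^n$ for $x\in\Sigma$ and
$r\le1$. By (iii) and De Giorgi's theorem \cite[Theorems~15.5 and 15.9]{Ma}, for almost every
$x\in\Sigma$ there is a unit normal $\nu=\nu(x)$ such that, as $h\to0$,
\begin{equation}\label{eq:blow}
\begin{aligned}
  \Omega_h&:=h^{-1}(\Omega-x)\to\{y\colon y\cdot\nu<0\}&&\text{in }L^1_{\rm loc},\\
  \sigma_h&:=h^{-d}\sigma(x+h\,\cdot\,)\to\text{Lebesgue measure on }\nu^\perp&&\text{vaguely.}
\end{aligned}
\end{equation}
Let $a$ be a real symmetric, bounded, measurable and uniformly positive definite matrix
function on $\Omega$. We assume that for almost every $x\in\Sigma$ there is a matrix $a(x)$
with
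\begin{equation}\label{eq:a}
  \lim_{r\to0}r^{-n}\int_{\BB(x,r)\cap\Omega}|a(y)-a(x)|\,dy=0 .
\end{equation}
This holds, e.g., if $a$ is continuous on $\overline\Omega$.

\begin{lemma}\label{lem:trace}
There is a bounded operator $\tau\colon H^1(\Omega)\to L^2(\Sigma)$, the trace, such that the
following hold for $u\in H^1(\Omega)$.
\begin{enumerate}
\item The function $I_u(x,r)=\int_{\BB(x,r)\cap\Omega}|u(y)-\tau u(x)|^2dy$ satisfies
\[
  \int_\Sigma I_u(x,r)\,d\sigma(x)\le Cr^{n+1}\|u\|^2_{H^1},\qquad r>0,
\]
and $I_u(x,r)=o(r^{n+1})$ as $r\to0$ for almost every $x$.
\item For $0<r\le\frac12$ there is an extension $\tilde u\in H^1(\RR^n)$ of $u$ with
$\|\nabla\tilde u\|+r^{-1}\|\tilde u\|\le C(\|\nabla u\|+r^{-1}\|u\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=Eu$ and $\fe(x,r)=\int_{\BB(x,r)}|\nabla U|^2$, and let $u_r(x)$ be the mean of $u$ over
$\BB(x,r)\cap\Omega$. For $r/2\le s\le r\le1$ the Poincar\'e inequality and the lower volume
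bound give
\begin{equation}\label{eq:poinc}
  \int_{\BB(x,r)}|U-u_r(x)|^2\le Cr^2\fe(x,r),\qquad
  |u_r(x)-u_s(x)|^2\le Cr^{2-n}\fe(x,r).
\end{equation}
Now $\int_\Sigma\fe(x,r)\,d\sigma\le Cr^d\|u\|^2_{H^1}$ by \eqref{eq:geom}. Moreover
$\fe(x,r)=o(r^d)$ for almost every $x$, because the measures $|\nabla U|^2dy$ and $\sigma$ are
mutually singular. Summation over dyadic radii shows that $\tau u:=\lim_{r\to0}u_r$ exists and
satisfies (i). For (ii) take $\tilde u=(1-r^{-1}\dist(\cdot,\Omega))_+U$, cover the
$r$-neighbourhood of $\Sigma$ by balls $\BB(x_i,2r)$, $x_i\in\Sigma$, with bounded overlap, and
use the first inequality in \eqref{eq:poinc} on each of them.
\end{proof}

By (i) the trace commutes with Lipschitz functions and with products of bounded functions, and
a bound of $|u|$ by a continuous function on $\RR^n$ is inherited by $|\tau u|$.

For a measurable function $\beta\colon\Sigma\to[0,\infty]$ consider the closed form
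\[
  \fh_\beta[u]=\int_\Omega\big(a\nabla u\cdot\overline{\nabla u}+|u|^2\big)\,dy
  +\int_\Sigma\beta|\tau u|^2d\sigma
\]
on the space $V_\beta$ of all $u\in H^1(\Omega)$ for which it is finite. Let $H_\beta\ge1$ be
the associated operator in $L^2(\Omega)$, and put
\[
  R_\beta=H_\beta^{-1},\qquad T_\beta=\tau R_\beta,\qquad P_{\beta,r}=\tau e^{-r^2H_\beta}.
\]
A finite but non-integrable $\beta$ may enforce the Dirichlet condition on a part of $\Sigma$,
as is familiar from the perturbation theory of Dirichlet forms; cf.\ \cite{SV}. To identify
this part, let $(u_i)$ be dense in the unit ball of $V_\beta$ and set $u_*=\sum2^{-i}|u_i|$ and
$\Sigma_\beta=\{\tau u_*>0\}$. The traces of all elements of $V_\beta$ vanish outside
$\Sigma_\beta$, and $\beta<\infty$ almost everywhere on $\Sigma_\beta$. The functions
$\chi_j=\min(ju_*,1)$ satisfy
\begin{equation}\label{eq:chi}
  \chi_j\in V_\beta,\qquad0\le\chi_j\le1,\qquad\{\tau\chi_j=1\}\uparrow\Sigma_\beta .
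\end{equation}

\begin{definition}
The function $\beta$ is called \emph{reduced} if $\beta=\infty$ almost everywhere on
$\Sigma\setminus\Sigma_\beta$.
\end{definition}

This is only a normalization, since redefining $\beta$ as $\infty$ outside $\Sigma_\beta$ does
not change $\fh_\beta$. Every integrable $\beta$ is reduced, with $\Sigma_\beta=\Sigma$. More
generally, $\beta$ is reduced if it equals $\infty$ almost everywhere on a closed set and is
locally integrable on the complement of that set.

We call an integral kernel \emph{Gaussian at scale $r$} if its modulus is at most
$Cr^{-n}\exp(-c|x-y|^2/r^2)$ with constants independent of $r$.

\begin{proposition}\label{pro:gauss}
The following hold for all $r>0$, with constants independent of $\beta$.
\begin{enumerate}
\item The operators $e^{-r^2H_\beta}$ and $P_{\beta,r}$ have non-negative kernels which are
Gaussian at scale $r$ and are dominated by the kernels for $\beta=0$.
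\item $\|P_{\beta,r}\|\le Cr^{-1/2}$, and $\int_0^\infty\|P_{\beta,s}f\|^2ds\le C\|f\|^2$ for
$f\in L^2(\Omega)$.
\item If $K\colon L^2(\Omega)\to L^2(\Sigma)$ has a Gaussian kernel at scale $r$ and
$0\le w\in L^1(\Sigma)$, then
\[
  \|w^{1/2}Ke^{-r^2H_\beta/2}\|_{1/2}\le C\|w\|_{L^1}^{1/2}r^{-2d-1/2}.
\]
In particular, this bound holds for $w^{1/2}P_{\beta,r}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $r\le1$ the Gaussian bound for $e^{-r^2H_0}$ is the standard estimate for Neumann
problems with bounded measurable coefficients on extension domains \cite[Section~6.3]{Ou}. For
$r>1$ it follows from the boundedness of $\Omega$ and $H_0\ge1$. Since $V_\beta$ is an ideal in
$H^1(\Omega)$, we have $0\le e^{-tH_\beta}f\le e^{-tH_0}f$ for $f\ge0$
\cite[Section~2.3]{Ou}. These inequalities pass to the traces.

(ii) The norm bound follows from Schur's test and \eqref{eq:geom}. Since
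$P_{\beta,r}P_{\beta,s}^*=P_{\beta,\rho}P_{\beta,\rho}^*$ with $2\rho^2=r^2+s^2$, this operator
has norm at most $C/(r+s)$. Hilbert's inequality then gives
$\|\int_0^\infty P_{\beta,s}^*\phi(s)\,ds\|^2\le C\int_0^\infty\|\phi(s)\|^2ds$, which is dual
to the second assertion.

(iii) With the multiplication operators $m_j=\exp(j\delta/r)$ and $S=e^{-r^2H_\beta/6}$ the
operator in question equals
\[
  (w^{1/2}Km_3)(m_3^{-1}Sm_2)(m_2^{-1}Sm_1)(m_1^{-1}S).
\]
As $\delta$ is $1$-Lipschitz and vanishes on $\Sigma$, the kernel of $Km_3$ is Gaussian at
scale $r$. So the squared Hilbert--Schmidt norm of the first factor is at most
$C\|w\|_{L^1}r^{-n}$. The kernel of each other factor is $e^{-\delta(y)/r}$ times a Gaussian
kernel. By \eqref{eq:geom} its squared Hilbert--Schmidt norm is at most
$Cr^{-n}\int_\Omega e^{-2\delta/r}\le Cr^{-d}$. H\"older's inequality for Schatten--von Neumann
classes completes the proof.
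\end{proof}

For a constant positive definite matrix $a$ let
\[
  g_{a,r}(z)=(4\pi r^2)^{-n/2}(\det a)^{-1/2}\exp\Big(-\frac{a^{-1}z\cdot z}{4r^2}\Big);
\]
its Fourier transform is $\exp(-r^2a\xi\cdot\xi)$. Let $G_r\colon L^2(\Omega)\to L^2(\Sigma)$
be the operator with kernel $2g_{a(x),r}(y-x)$, the Neumann heat kernel of the tangent
half-space at $x$.

\begin{proposition}\label{pro:blow}
For every $\beta$ we have $r^n\|P_{\beta,r}-\one_{\Sigma_\beta}G_r\|_2^2\to0$ as $r\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We have $P_{\beta,r}=\one_{\Sigma_\beta}P_{\beta,r}$, and the kernel of
$P_{0,r}-P_{\beta,r}$ lies between $0$ and $Cr^{-n}$. Since $P_{0,r}1\le1$ and
$P_{\beta,r}1\ge P_{\beta,r}\chi_j$,
\[
  r^n\|\one_{\Sigma_\beta}P_{0,r}-P_{\beta,r}\|_2^2
  \le C\int_{\Sigma_\beta}(1-P_{\beta,r}\chi_j)\,d\sigma .
\]
As $r\to0$ we have $e^{-r^2H_\beta}\chi_j\to\chi_j$ in $V_\beta$, so the integral tends to
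$\int_{\Sigma_\beta}(1-\tau\chi_j)\,d\sigma$. By \eqref{eq:chi} this is small for large $j$.
Hence it suffices to consider $\beta=0$.

\emph{Step 2.} Fix $0<\eta<1$ and put $\rho=\eta r$ and $\gamma_\rho=G_\rho1$. The functions
$\gamma_\rho$ are bounded by $2$ and tend to $1$ almost everywhere by \eqref{eq:blow}. Thus
\begin{equation}\label{eq:s2a}
  r^n\|(1-\gamma_\rho)P_{0,r}\|_2^2\le C\|1-\gamma_\rho\|^2_{L^2(\Sigma)}\to0 .
\end{equation}
The Cauchy--Schwarz inequality and Lemma~\ref{lem:trace}\,(i) for the radii $2^j\rho$ yield
$\|\gamma_\rho\tau u-G_\rho u\|^2\le C\rho\|u\|^2_{H^1}$. So
$K=(\gamma_\rho\tau-G_\rho)e^{-r^2H_0}$ satisfies $\|K\|^2\le C\eta/r$ for $r\le1$. The kernel
of $(\gamma_\rho\tau-G_\rho)e^{-r^2H_0/2}$ is Gaussian at scale $r$, uniformly in $\eta$.
Proposition~\ref{pro:gauss}\,(iii) therefore gives
\begin{equation}\label{eq:s2b}
  \|K\|_2^2\le\|K\|^{3/2}\|K\|_{1/2}^{1/2}\le C\eta^{3/4}r^{-n}.
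\end{equation}

\emph{Step 3.} Fix $x\in\Sigma$ for which \eqref{eq:blow} and \eqref{eq:a} hold, and let
$\Pi=\{y\colon(y-x)\cdot\nu<0\}$. The function
$u(t,y)=2e^{-t}g_{a(x),\sqrt{\rho^2+t}}(y-x)$ solves $\partial_tu+u=\Div a(x)\nabla u$, and
$a(x)\nabla u\cdot\nu=0$ on $\partial\Pi$. Put $\phi(t)=u(t)-e^{-tH_0}u(0)$ on $\Omega$. For
real $\psi\in H^1(\Omega)$, with the extension $\tilde\psi$ from Lemma~\ref{lem:trace}\,(ii),
we obtain
\begin{multline*}
  (\partial_t\phi,\psi)+\fh_0[\phi,\psi]\\
  =\int_{\RR^n}\Big((\one_\Omega-\one_\Pi)(\partial_tu+u)\tilde\psi
  +(\one_\Omega a-\one_\Pi a(x))\nabla u\cdot\nabla\tilde\psi\Big)dy,
\end{multline*}
because the terms containing $\one_\Pi$ add up to zero. For $0\le t\le r^2$ the functions
$r^2(\partial_tu+u)$ and $r\nabla u$ are Gaussian at scale $r$, with constants depending on
$\eta$. By \eqref{eq:blow} and \eqref{eq:a} the right-hand side is at most
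$\eps(r)r^{-n/2-1}(\|\nabla\psi\|+r^{-1}\|\psi\|)$, where $\eps(r)\to0$. The choice $\psi=\phi$
gives
\[
  \frac{d}{dt}\|\phi\|^2\le C\eps(r)^2r^{-n-2}+r^{-2}\|\phi\|^2,\qquad\phi(0)=0,
\]
and hence $r^n\|\phi(r^2)\|^2\to0$. This quantity is also bounded uniformly in $x$ and $r$.
Now $\phi(r^2)$ is the kernel, at the point $x$, of $e^{-r^2}G_{r'}-G_\rho e^{-r^2H_0}$, where
$r'=r\sqrt{1+\eta^2}$. By dominated convergence,
\begin{equation}\label{eq:s3}
  r^n\|e^{-r^2}G_{r'}-G_\rho e^{-r^2H_0}\|_2^2\to0 .
\end{equation}
Finally, $r^n\|e^{-r^2}G_{r'}-G_r\|_2^2\le C(\eta^4+r^4)$. Together with
\eqref{eq:s2a}--\eqref{eq:s3} this shows
$\limsup_{r\to0}r^n\|P_{0,r}-G_r\|_2^2\le C\eta^{3/4}$, and $\eta$ is arbitrary.
\end{proof}

%----------------------------------------------------------------------
\section{Weak Schatten--von Neumann classes and resolvent differences}

For a compact operator $K$ let $N(t;K)$ be the number of $s$-numbers greater than $t>0$. If
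$K=K^*$, let $N_\pm(t;K)$ be the number of eigenvalues of $\pm K$ greater than $t$.

\begin{definition}
For $p>0$ the class $\cS_{p,\infty}$ consists of the compact operators with finite quasi-norm
$\sup_kk^{1/p}s_k(K)$. Its closed subspace $\cS^0_{p,\infty}$ is defined by the condition
$k^{1/p}s_k(K)\to0$.
\end{definition}

Note that $t^pN(t;K)\to W\in[0,\infty]$ as $t\to0$ if and only if $k^{1/p}s_k(K)\to W^{1/p}$.
The facts in the next lemma can be found in \cite[Chapter~11]{BS}.

\begin{lemma}\label{lem:snum}
\begin{enumerate}
\item $N(s+t;K+K')$ and $N(st;KK')$ do not exceed $N(s;K)+N(t;K')$, and the inequality for
sums also holds for $N_\pm$. Moreover $N(t;K)\le t^{-p}\|K\|_p^p$, and $\|\cdot\|_p^p$ is
subadditive for $p\le1$.
\item $\cS_{p,\infty}\cdot\cS_{q,\infty}\subset\cS_{r,\infty}$ for $1/r=1/p+1/q$, and the
product lies in $\cS^0_{r,\infty}$ if one factor lies in its class $\cS^0$. The product of an
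element of $\cS_{p,\infty}$ and a compact operator lies in $\cS^0_{p,\infty}$.
\item The set of $K\in\cS_{p,\infty}$ for which $\lim_{t\to0}t^pN(t;K)$ exists is closed. The
limit is continuous on this set and is unchanged by perturbations from $\cS^0_{p,\infty}$. The
same holds for $N_\pm$ and self-adjoint operators.
\end{enumerate}
\end{lemma}

For $m=1,2$ let $X_m$ be the Orlicz space on $\Sigma$, with the Luxemburg norm, defined by
\[
  \Phi_m(t)=\begin{cases}
  t,&d<2m-1,\\ t\log(e+t),&d=2m-1,\\ t^{d/(2m-1)},&d>2m-1.\end{cases}
\]
Thus $X_2$ is the space in \eqref{eq:cond}, and $X_1\subset X_2\subset L^1\cap L^{d/3}$. For
$w\in X_m$ the truncations $w\one_{\{|w|\le M\}}$ converge to $w$ in $X_m$.

\begin{proposition}\label{pro:cwikel}
Let $m\in\{1,2\}$, $q=2m-1$ and $0\le w\in X_m$. Then, with $C$ independent of $\beta$ and $w$,
\[
  s_k\big(w^{1/2}\tau H_\beta^{-m/2}\big)\le C\|w\|_{X_m}^{1/2}k^{-q/(2d)},\qquad k\ge1 .
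\]
\end{proposition}

\begin{proof}
We may assume that $\|w\|_{X_m}=1$. Write $P_r=P_{\beta,r}$, with jointly measurable kernel
$p_r(x,y)$. Up to a constant factor, $\tau H_\beta^{-m/2}$ equals
$\int_0^\infty r^{m-1}P_r\,dr$. Fix $\ell>0$, put $r_0(x)=\ell\max(1,w(x))^{-1/q}$ and split
\[
  w^{1/2}\int_0^\infty r^{m-1}P_r\,dr=K_1+K_2+K_3
\]
by integrating, at the point $x$, over $(0,r_0(x))$, $(r_0(x),\ell)$ and $(\ell,\infty)$.

Since $wr_0^q\le\ell^q$, we have $|K_1f(x)|^2\le\ell^q\int_0^\infty|P_rf(x)|^2dr$. Hence
$\|K_1\|\le C_0\ell^{q/2}$ by Proposition~\ref{pro:gauss}\,(ii).

From $\int_\Omega p_r(x,y)p_s(x,y)\,dy\le C\max(r,s)^{-n}$ we get
\[
  \|K_2\|_2^2\le C\int_\Sigma w(x)\int_{r_0(x)}^\ell r^{q-d-1}\,dr\,d\sigma(x)
  \le C\ell^{q-d}\int_\Sigma\Phi_m(w)\,d\sigma\le C\ell^{q-d}.
\]

Finally, $\int_s^{2s}r^{m-1}P_r\,dr$ is the product of $P_s$ and an operator of norm at most
$Cs^m$. We apply Proposition~\ref{pro:gauss}\,(iii) with $s=2^j\ell$ and sum over $j\ge0$.
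Since $q/4<d$, this gives
\begin{equation}\label{eq:long}
  \Big\|w^{1/2}\int_\ell^\infty r^{m-1}P_r\,dr\Big\|_{1/2}^{1/2}
  \le C\|w\|_{L^1}^{1/4}\ell^{q/4-d}.
\end{equation}
By Lemma~\ref{lem:snum}\,(i) we conclude that
$N((C_0+2)\ell^{q/2};K_1+K_2+K_3)\le C\ell^{-d}$ for every $\ell>0$, which is the assertion.
\end{proof}

In particular, $|v|^{1/2}T_\beta\in\cS_{2d/3,\infty}$ for $v\in X_2$. Products such as
$T_\beta^*vT_\beta$ are understood as $(|v|^{1/2}T_\beta)^*(\sgn v)|v|^{1/2}T_\beta$. Their
asymptotics will be expressed by
\begin{equation}\label{eq:W}
  W(v)=\frac{\omega_d}{(2\pi)^d}\int_\Sigma\Big(\frac{|v|}{2}\Big)^{d/3}
  \frac{(a\nu\cdot\nu)^{(3-d)/6}}{(\det a)^{1/2}}\,d\sigma\in[0,\infty].
\end{equation}
We first consider the contribution of a single range of scales. For $0<\eta<1$ and $h>0$ put
\[
  Z_\beta=h^{-3/2}\int_{\eta h}^{h/\eta}2rP_{\beta,r}\,dr,\qquad
  Z=h^{-3/2}\int_{\eta h}^{h/\eta}2rG_r\,dr .
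\]
For fixed $\eta$ the kernels of $h^{-1/2}Z_\beta$ and $h^{-1/2}Z$ are Gaussian at scale $h$.
Hence the operator norms of $Z_\beta$ and $Z$ are $O(1)$ and their Hilbert--Schmidt norms are
$O(h^{-d/2})$. Proposition~\ref{pro:blow} shows that
\begin{equation}\label{eq:ZZ}
  h^d\|Z_\beta-\one_{\Sigma_\beta}Z\|_2^2\to0,\qquad h\to0 .
\end{equation}
Let $\psi_\eta(\lambda)=\int_\eta^{1/\eta}2re^{-r^2\lambda}dr$. For $x\in\Sigma$ and
$\xi\in\nu(x)^\perp$ define
\begin{align*}
  \kappa_\eta(x,\xi)&=\frac1\pi\int_\RR
  \psi_\eta\big(a(x)(\xi+s\nu)\cdot(\xi+s\nu)\big)^2ds,\\
  W_\eta(v;t)&=(2\pi)^{-d}\int_\Sigma
  \big|\{\xi\in\nu(x)^\perp\colon|v(x)|\kappa_\eta(x,\xi)>t\}\big|\,d\sigma(x).
\end{align*}
Completing the square gives
$a(\xi+s\nu)\cdot(\xi+s\nu)=(a\nu\cdot\nu)(s-s_0)^2+\mu_x(\xi)$, where $\mu_x$ is a positive
quadratic form on $\nu^\perp$ with determinant $\det a/(a\nu\cdot\nu)$. So $\kappa_\eta$ is a
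strictly decreasing function of $\mu_x(\xi)$, and its level sets have measure zero. As
$\eta\downarrow0$ we have $\psi_\eta(\lambda)\uparrow1/\lambda$ and
$\kappa_\eta\uparrow\frac12(a\nu\cdot\nu)^{-1/2}\mu_x^{-3/2}$. Therefore
\begin{equation}\label{eq:Weta}
  W_\eta(v;t)\uparrow t^{-d/3}W(v),\qquad\eta\downarrow0 .
\end{equation}

\begin{lemma}\label{lem:mom}
Let $v\in L^\infty(\Sigma)$, $t>0$ and $0<\eta<1$. Then $h^dN(t;Z^*vZ)\to W_\eta(v;t)$ as
$h\to0$. If $v$ is real, then $h^dN_\pm(t;Z^*vZ)\to W_\eta(v_\pm;t)$.
\end{lemma}

\begin{proof}
Put $Q=ZZ^*$. We claim that, for $l\ge2$ and $v_1,\dots,v_l\in L^\infty(\Sigma)$,
\begin{equation}\label{eq:mom}
  h^d\Tr(v_1Q\cdots v_lQ)\to(2\pi)^{-d}\int_\Sigma v_1\cdots v_l
  \int_{\nu^\perp}\kappa_\eta^l\,d\xi\,d\sigma .
\end{equation}
Let $\phi_a=\int_\eta^{1/\eta}2rg_{a,r}\,dr$ and fix $x\in\Sigma$. The kernel of $Q$ at
$(x+hz,x+hz')$ is $h^{-d}q_h(z,z')$, where
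\[
  q_h(z,z')=4\int_{\Omega_h}\phi_{a(x+hz)}(y-z)\,\phi_{a(x+hz')}(y-z')\,dy
  \le Ce^{-c|z-z'|^2}.
\]
With $z_1=z_{l+1}=0$, the left-hand side of \eqref{eq:mom} is the integral over $x\in\Sigma$ of
\begin{equation}\label{eq:inner}
  \int\prod_{j=1}^lv_j(x+hz_j)\,q_h(z_j,z_{j+1})\;d\sigma_h(z_2)\cdots d\sigma_h(z_l).
\end{equation}
By \eqref{eq:geom} this expression is bounded, and the contribution of large $|z_j|$ is small,
uniformly in $x$ and $h$. Suppose that \eqref{eq:blow} holds at $x$ and that $x$ is a Lebesgue
point of $v_1,\dots,v_l$ and $a|_\Sigma$ with respect to $\sigma$. As $\phi_a$ is Lipschitz in
$a$ with a Gaussian majorant, we make an error $o(1)$ if we replace $v_j(x+hz)$, $a(x+hz)$ and
$\Omega_h$ by $v_j(x)$, $a=a(x)$ and $\{y\cdot\nu<0\}$. The integrand is then a fixed
continuous function, so in the limit $\sigma_h$ is replaced by Lebesgue measure on $\nu^\perp$.

The reflection $y\mapsto y-2(y\cdot\nu)(a\nu\cdot\nu)^{-1}a\nu$ fixes $\nu^\perp$, interchanges
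the two half-spaces and preserves $\phi_a$. Hence, for $z,z'\in\nu^\perp$, the limit kernel is
$2(\phi_a*\phi_a)(z-z')$. The Fourier transform of $2\phi_a*\phi_a$ on $\nu^\perp$ is
$\kappa_\eta(x,\cdot)$. Thus \eqref{eq:inner} tends to
$v_1(x)\cdots v_l(x)(2\pi)^{-d}\int\kappa_\eta^l\,d\xi$, and \eqref{eq:mom} follows by
dominated convergence.

Now let $K=Z^*vZ$, so that $\Tr(K^*K)^j=\Tr(\overline vQvQ)^j$. The measures
$h^d\sum_ks_k(K)^2\delta_{s_k(K)^2}$ are supported in a fixed bounded interval, and by
\eqref{eq:mom} all their moments converge. So they converge weakly to the image of the measure
$(2\pi)^{-d}|v|^2\kappa_\eta^2\,d\xi\,d\sigma$ under $|v|^2\kappa_\eta^2$, which has no atoms.
Integrating $s^{-1}\one_{(t^2,\infty)}(s)$ gives the first assertion. For real $v$ argue in the
same way with $h^d\sum_k\lambda_k(K)^2\delta_{\lambda_k(K)}$ and $\Tr K^l=\Tr(vQ)^l$.
\end{proof}

\begin{proposition}\label{pro:model}
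Let $v\in X_2$.
\begin{enumerate}
\item If $\Sigma_{\beta_1}=\Sigma_{\beta_2}$, then
$|v|^{1/2}(T_{\beta_1}-T_{\beta_2})\in\cS^0_{2d/3,\infty}$.
\item $t^{d/3}N(t;T_\beta^*vT_\beta)\to W(\one_{\Sigma_\beta}v)$ as $t\to0$. For real $v$ the
same holds with $N_\pm$ and $v_\pm$.
\end{enumerate}
\end{proposition}

\begin{proof}
By truncation, Proposition~\ref{pro:cwikel} and Lemma~\ref{lem:snum}\,(iii) we may assume that
$v$ is bounded. Call a family $K=K(h,\eta)$ \emph{negligible} if
\[
  \lim_{\eta\to0}\limsup_{h\to0}h^dN(\eps;K)=0\qquad\text{for every }\eps>0 .
\]
Put $\hat T=h^{-3/2}T_\beta=h^{-3/2}\int_0^\infty2rP_{\beta,r}\,dr$. The part of this integral
over $(0,\eta h)$ has norm at most $C\eta^{3/2}$. By \eqref{eq:long} the part $K$ over
$(h/\eta,\infty)$ satisfies $h^dN(\eps;K)\le C\eps^{-1/2}\eta^{d-3/4}$. Together with
\eqref{eq:ZZ} this shows that $\Delta=\hat T-\one_{\Sigma_\beta}Z$ is negligible.

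If $\Sigma_{\beta_1}=\Sigma_{\beta_2}$, it follows that $h^{-3/2}(T_{\beta_1}-T_{\beta_2})$ is
negligible. This family does not depend on $\eta$, which proves (i).

Proposition~\ref{pro:cwikel} gives $h^dN(M;\hat T)\le CM^{-2d/3}$ for all $M>0$. So, by
Lemma~\ref{lem:snum}\,(i), the family
\[
  \hat T^*v\hat T-Z^*\one_{\Sigma_\beta}vZ=\Delta^*v\hat T+\hat T^*v\Delta-\Delta^*v\Delta
\]
is negligible. By Lemma~\ref{lem:mom} and \eqref{eq:Weta}, the upper and lower limits of
$h^dN(h^3;T_\beta^*vT_\beta)$ lie between the numbers
$(1\pm\eps)^{-d/3}W(\one_{\Sigma_\beta}v)$ for every $\eps\in(0,1)$. The same argument applies
to $N_\pm$.
\end{proof}

We can now introduce the generalized Robin realizations. A \emph{Robin coefficient} is a
function $\alpha=\beta+b$, where $\beta\colon\Sigma\to[0,\infty]$ is reduced and $b\in X_1$ is
complex-valued. Examples are all complex functions in $X_1$, and all real functions in $L^1$
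with negative part in $X_1$. Let $B$ be a bounded operator in $L^2(\Sigma)$. By
Proposition~\ref{pro:cwikel} with $m=1$, the last two terms of
\[
  \fh_\beta[u]-\|u\|^2+\int_\Sigma b|\tau u|^2d\sigma+(B\tau u,\tau u),\qquad u\in V_\beta,
\]
are compact forms on $V_\beta$. So this form is closed and sectorial. The associated operator
$A_{\alpha,B}$ has compact resolvent. It is the realization of $-\Div a\nabla$ with the
boundary condition $a\nabla u\cdot\nu+\alpha u+Bu=0$. In differences of Robin coefficients we
use the convention $\infty-\infty=0$. The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $\Omega$ be admissible, let $\alpha_j=\beta_j+b_j$ be Robin coefficients and let $B_j$ be
bounded operators in $L^2(\Sigma)$, $j=1,2$. Put $v=\alpha_2-\alpha_1$, $A_j=A_{\alpha_j,B_j}$
and
\[
  D=(A_1-\lambda)^{-1}-(A_2-\lambda)^{-1},\qquad\lambda\in\rho(A_1)\cap\rho(A_2).
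\]
\begin{enumerate}
\item If $v\in X_2$, then $D\in\cS_{d/3,\infty}$ and
\begin{equation}\label{eq:model}
  D-T_{\beta_1}^*(v+B_2-B_1)T_{\beta_1}\in\cS^0_{d/3,\infty}.
\end{equation}
If, in addition, $B_2-B_1$ is compact, then
\begin{equation}\label{eq:main}
  \lim_{k\to\infty}k^{3/d}s_k(D)=W(v)^{3/d},
\end{equation}
and, for self-adjoint $D$ and real $v$, $t^{d/3}N_\pm(t;D)\to W(v_\pm)$ as $t\to0$.
\item If $v\notin L^{d/3}(\Sigma)$, then $k^{3/d}s_k(D)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(i)}]
We write $\equiv$ for equality modulo $\cS^0_{d/3,\infty}$ and begin with two observations
which do not require $v\in X_2$. First, if $D(\lambda)$ denotes the resolvent difference at
$\lambda$, then
\begin{equation}\label{eq:shift}
  D(\lambda)=\big(I+(\lambda-\lambda')(A_1-\lambda)^{-1}\big)D(\lambda')
  \big(I+(\lambda-\lambda')(A_2-\lambda)^{-1}\big).
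\end{equation}
The outer factors are invertible and differ from $I$ by compact operators. Hence the property
$k^{3/d}s_k(D(\lambda))\to\infty$ is independent of $\lambda$, and
$D(\lambda)\equiv D(\lambda')$ if one of these operators is in $\cS_{d/3,\infty}$.

Secondly, consider one operator $A=A_{\beta+b,B}$. For $\mu\ge1$ put
\[
  R=(A_{\beta,0}+\mu)^{-1},\quad Ju=(|b|^{1/2}\tau u,\tau u),\quad
  U=\sgn b\oplus B,\quad Y=JR^{1/2}.
\]
The operator $Y$ is compact, and $\|Y\|\to0$ as $\mu\to\infty$. For large $\mu$,
\begin{equation}\label{eq:krein}
\begin{aligned}
  (A+\mu)^{-1}&=R^{1/2}(I+Y^*UY)^{-1}R^{1/2}\\
  &=R-(JR)^*(I+UYY^*)^{-1}UJR .
\end{aligned}
\end{equation}
Here $JR=JR_\beta(I+(1-\mu)R)$, and $JR_\beta\in\cS_{2d/3,\infty}$ by
Proposition~\ref{pro:cwikel}. Lemma~\ref{lem:snum}\,(ii) gives
\begin{equation}\label{eq:pert}
  (A+\mu)^{-1}\equiv(A_{\beta,0}+\mu)^{-1}-T_\beta^*(b+B)T_\beta,
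\end{equation}
and the last term is in $\cS_{d/3,\infty}$.

Now let $v\in X_2$. Then $\beta_1$ and $\beta_2$ are infinite on the same set, so
$\Sigma_{\beta_1}=\Sigma_{\beta_2}$, and $w=\beta_2-\beta_1\in X_2\subset L^1$. For
$f_1,f_2\in L^\infty(\Omega)$ the functions $u_j=R_{\beta_j}f_j$ are bounded, so both belong to
$V_{\beta_1}\cap V_{\beta_2}$. Therefore
\[
  \big((R_{\beta_1}-R_{\beta_2})f_1,f_2\big)
  =\fh_{\beta_2}[u_1,u_2]-\fh_{\beta_1}[u_1,u_2]
  =\int_\Sigma w\,\tau u_1\,\overline{\tau u_2}\,d\sigma ,
\]
that is,
\begin{equation}\label{eq:diff}
  R_{\beta_1}-R_{\beta_2}=T_{\beta_2}^*wT_{\beta_1}\in\cS_{d/3,\infty}.
\end{equation}
Combining \eqref{eq:shift}, \eqref{eq:pert} and \eqref{eq:diff} we find that
$D\in\cS_{d/3,\infty}$ and
\[
  D\equiv T_{\beta_2}^*wT_{\beta_1}+T_{\beta_2}^*(b_2+B_2)T_{\beta_2}
  -T_{\beta_1}^*(b_1+B_1)T_{\beta_1}.
\]
By Proposition~\ref{pro:model}\,(i) we may replace $T_{\beta_2}$ by $T_{\beta_1}$ throughout,
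which gives \eqref{eq:model}. If $B_2-B_1$ is compact, then
$D\equiv T_{\beta_1}^*vT_{\beta_1}$. Since $v=0$ outside $\Sigma_{\beta_1}$, the remaining
assertions follow from Proposition~\ref{pro:model}\,(ii) and Lemma~\ref{lem:snum}\,(iii).
\end{proof}

Part (ii) rests on the next lemma, which requires no integrability at all.

\begin{lemma}\label{lem:lower}
For arbitrary reduced $\beta_1$ and $\beta_2$,
\[
  \liminf_{t\to0}t^{d/3}N_+(t;R_{\beta_1}-R_{\beta_2})\ge W\big((\beta_2-\beta_1)_+\big).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be one of the functions $\chi_j\in V_{\beta_1}$ from \eqref{eq:chi} and put
$\zeta=1-\chi$. Let $F\subset\{\tau\chi=1\}$ be a compact set on which $\beta_1$ is bounded and
on which $r^{-n-1}I_\zeta(x,r)\to0$ uniformly. By \eqref{eq:chi}, Lemma~\ref{lem:trace}\,(i)
and Egorov's theorem, $\sigma(\Sigma_{\beta_1}\setminus F)$ can be made arbitrarily small. For
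$M>0$ put
\[
  \beta'=\one_F\min(\beta_2,M),\qquad w=\beta'-\one_F\beta_1 .
\]
By Fatou's lemma it suffices to show that the lower limit is at least $W(w_+)$. Since
$R_{\beta_2}\le R_{\beta'}$, part (i) of the theorem gives
\begin{equation}\label{eq:low1}
  R_{\beta_1}-R_{\beta_2}\ge T_0^*\beta'T_0+K-(R_0-R_{\beta_1}),\qquad
  K=K^*\in\cS^0_{d/3,\infty}.
\end{equation}
We compress this inequality by the contraction
\[
  \cC=\big(e^{-\eta^2h^2H_0}-e^{-h^2H_0/\eta^2}\big)\one_{\Omega'},\qquad
  \Omega'=\{y\in\Omega\colon\dist(y,F)<Lh\},
\]
where $\eta\in(0,1)$ and $L>0$ are fixed. Note that $T_0\cC=h^{3/2}Z_0\one_{\Omega'}$.

Let $g\in L^2(\Omega)$, $f=\cC g$ and $u=R_0f$. Then $u$ is bounded and
$\chi u\in V_{\beta_1}$. The variational inequality
$(R_{\beta_1}f,f)\ge2\Real(f,\chi u)-\fh_{\beta_1}[\chi u]$ yields
\[
  \big((R_0-R_{\beta_1})f,f\big)\le\fh_0[\zeta u]+\int_\Sigma\beta_1|\tau\chi|^2|\tau u|^2d\sigma .
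\]
Moreover $\fh_0[\zeta u]=\Real(f,\zeta^2u)+\int_\Omega|u|^2a\nabla\zeta\cdot\nabla\zeta$.
Hence
\begin{equation}\label{eq:low2}
  \cC^*(R_0-R_{\beta_1})\cC\le\cC^*T_0^*\one_F\beta_1T_0\cC+h^3\cE,
\end{equation}
where the operator $\cE\ge0$ is defined by
\[
  h^3(\cE g,g)=h^2\|\zeta f\|^2+h^{-2}\|\zeta u\|^2+C\|u\nabla\zeta\|^2
  +\int_{\Sigma\setminus F}\beta_1|\tau\chi|^2|\tau u|^2d\sigma .
\]
The kernels of $\cC$, $h^{-2}R_0\cC$ and $h^{-2}T_0\cC$ are Gaussian at scale $h$ and vanish
unless the second variable lies in $\Omega'$. Their squared $L^2$-norms in that variable are
therefore at most $Ch^{-n}\vartheta_h$, where $\vartheta_h=\exp(-c\dist(\cdot,F)^2/h^2)$.
Consequently
\[
  h^d\Tr\cE\le C\bigg(h^{-2}\int_\Omega\zeta^2\vartheta_h+\int_\Omega|\nabla\zeta|^2\vartheta_h
  +\int_{\Sigma\setminus F}\beta_1|\tau\chi|^2\vartheta_h\,d\sigma\bigg).
\]
The last two integrals tend to $0$ by dominated convergence, because $F$ is closed. The
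$s$-neighbourhood of $F$ is covered by $O(s^{-d})$ balls of radius $2s$ centred in $F$, and
$\tau\zeta=0$ on $F$. So the integral of $\zeta^2$ over the part of this neighbourhood in
$\Omega$ is $o(s^2)$ as $s\to0$, and hence $\int_\Omega\zeta^2\vartheta_h=o(h^2)$. Thus
$h^d\Tr\cE\to0$.

From \eqref{eq:low1} and \eqref{eq:low2} we obtain
\[
  h^{-3}\cC^*(R_{\beta_1}-R_{\beta_2})\cC
  \ge\one_{\Omega'}Z_0^*wZ_0\one_{\Omega'}+h^{-3}\cC^*K\cC-\cE .
\]
The function $w$ is bounded and supported in $F$. By \eqref{eq:ZZ} and the Gaussian bound, the
first term on the right differs from $Z^*wZ$ by an operator of trace norm at most
$(Ce^{-cL^2}+o(1))h^{-d}$, where $c$ and $C$ are independent of $L$. As $\cC$ is a contraction,
Lemmas~\ref{lem:snum}\,(i) and \ref{lem:mom} give, for every $\eps>0$,
\[
  \liminf_{h\to0}h^dN_+(h^3;R_{\beta_1}-R_{\beta_2})
  \ge W_\eta(w_+;1+\eps)-C\eps^{-1}e^{-cL^2}.
\]
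Let $L\to\infty$, then $\eta\to0$ and $\eps\to0$, and use \eqref{eq:Weta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(ii)}]
Since $b_1,b_2\in L^{d/3}$, one of the functions $(\beta_2-\beta_1)_\pm$ is not in $L^{d/3}$.
Lemma~\ref{lem:lower}, with the indices interchanged if necessary, shows that
$k^{3/d}s_k(R_{\beta_1}-R_{\beta_2})\to\infty$. This property is preserved under a change of
the spectral parameter and under perturbations from $\cS_{d/3,\infty}$. By \eqref{eq:shift} and
\eqref{eq:pert} it carries over to $D$.
\end{proof}

Since $X_2=L^{d/3}$ for $n\ge5$ and $X_2=L^1$ for $n\le3$, the two parts of the theorem combine
as follows.

\begin{corollary}\label{cor:iff}
For $n\ge5$ we have $D\in\cS_{d/3,\infty}$ if and only if
$\alpha_2-\alpha_1\in L^{d/3}(\Sigma)$. If $B_2-B_1$ is compact, then \eqref{eq:main} holds in
$[0,\infty]$ for all Robin coefficients when $n\ge5$, and for all Robin coefficients with
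integrable difference when $n\ne4$.
\end{corollary}

\begin{remark}
The conditions $\Theta\,\partial f/\partial\nu=f$ with $0\notin\sigma_{\rm ess}(\Theta)$ in
\cite{BLLLP} are covered as follows. Adding to $\Theta$ the orthogonal projection onto its
kernel changes the resolvent by an operator of finite rank and makes $\Theta$ boundedly
invertible. One then takes $\alpha=0$ and $B=-\Theta^{-1}$. Thus Theorem~\ref{thm:main}\,(i)
contains \eqref{eq:old}.
\end{remark}

\begin{remark}
The proof that $D\in\cS_{d/3,\infty}$ uses neither Definition~\ref{def:adm}\,(iii) nor
\eqref{eq:a}. By \eqref{eq:diff} and Proposition~\ref{pro:cwikel} we also have the
non-asymptotic bound
\[
  s_k(R_{\beta_1}-R_{\beta_2})\le C\|\beta_2-\beta_1\|_{X_2}\,k^{-3/d},\qquad k\ge1,
\]
where $C$ depends only on $\Omega$ and $a$. If $\Sigma_{\beta_1}\ne\Sigma_{\beta_2}$, as for
the Dirichlet and Neumann problems, then case (ii) of the theorem applies. We do not determine
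the precise, slower, rate of decay in that case.
\end{remark}

The improvement of \eqref{eq:old} for small non-local perturbations, found in \cite{BLLLP,BLL}
for smooth domains, also persists.

\begin{corollary}
If $\alpha_1=\alpha_2$, then $s_{3k}(D)\le Ck^{-3/d}s_k(B_2-B_1)$ for all $k$. In particular,
$B_2-B_1\in\cS_{p_0}$ implies $s_k(D)=o(k^{-3/d-1/p_0})$.
\end{corollary}

\begin{proof}
The two forms have the same domain, so
\[
  D=\big(\tau(A_2^*-\overline\lambda)^{-1}\big)^*(B_2-B_1)\,\tau(A_1-\lambda)^{-1}.
\]
The outer factors are in $\cS_{2d/3,\infty}$, because
$J(A+\mu)^{-1}=(I+YY^*U)^{-1}JR$ by \eqref{eq:krein}. Now apply Lemma~\ref{lem:snum}\,(i).
\end{proof}

For $n\le4$ the space $X_2$ is smaller than $L^{d/3}$. Our last theorem shows that this is
unavoidable, already for the Laplacian on a smooth domain. In particular, for $n=4$ formula
\eqref{eq:main} fails for some integrable coefficient.

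\begin{theorem}\label{thm:sharp}
Let $n\le4$ and $a=I$, and assume that $\Omega$ coincides with a half-space in some ball
centred on $\Sigma$. Let $\Psi\colon[0,\infty)\to[0,\infty)$ satisfy $\Psi(0)=0$ and
$\Psi(t)=o(\Phi_2(t))$ as $t\to\infty$. Then there is a finite, reduced function $\beta\ge0$
such that
\[
  \int_\Sigma\big(\beta^{d/3}+\Psi(\beta)\big)\,d\sigma<\infty
  \qquad\text{and}\qquad R_0-R_\beta\notin\cS_{d/3,\infty}.
\]
\end{theorem}

\begin{proof}
Since $t^{d/3}=o(\Phi_2(t))$, we may assume that $\Psi(t)\ge t^{d/3}$. We claim that for every
cube $Q$ in the flat part of $\Sigma$ there are bounded functions $\beta\ge0$, supported in
$Q$, for which $\int\Psi(\beta)\,d\sigma$ is arbitrarily small and
$\sup_kk^{3/d}s_k(R_0-R_\beta)$ is arbitrarily large. Given this, choose disjoint cubes $Q_j$
shrinking to a point and functions $\beta_j$ on them with
$\int\Psi(\beta_j)\,d\sigma\le2^{-j}$ and supremum at least $j$. Then $\beta=\sum\beta_j$ is
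locally bounded away from one point, hence reduced, and $R_0-R_\beta\ge R_0-R_{\beta_j}\ge0$
for all $j$. This proves the theorem.

To prove the claim, fix $\gamma>0$ and $0<\eps<1/e$. Put $L=1$ if $n\le3$ and $L=\log(1/\eps)$
if $n=4$. For small $\ell$ choose $K\asymp\ell^{-d}$ points $x_i\in Q$ such that the balls
$\BB(x_i,\ell)$ are disjoint and meet $\Sigma$ only in $Q$. Let $\beta=\gamma$ on
$\Sigma\cap\bigcup_i\BB(x_i,\eps\ell)$ and $\beta=0$ elsewhere. Then
$\int\Psi(\beta)\,d\sigma\le C\Psi(\gamma)\eps^d$.

Take $\varphi\in C^\infty(\RR)$ with $\varphi=0$ on $(-\infty,0]$ and $\varphi=1$ on
$[1,\infty)$, and put
\[
  u_i(y)=\varphi\Big(\frac1L\log\frac{\ell}{|y-x_i|}\Big).
\]
These functions are radial, so they satisfy the Neumann condition. They have disjoint supports,
and $u_i=1$ on $\BB(x_i,\eps\ell)$. Moreover $|\Delta u_i|\le CL^{-1}|y-x_i|^{-2}$, and
$\Delta u_i$ is supported in $e^{-L}\ell\le|y-x_i|\le\ell$. Thus
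$\|H_0u_i\|^2\le C\ell^{d-3}/L$ for small $\ell$. Testing on the span of the functions
$H_0u_i$ gives
\[
  s_K(T_0^*\beta T_0)\ge c\gamma\eps^dL\ell^3 .
\]
With $Y=\tau H_0^{-1/2}$ we have, as in \eqref{eq:krein},
\[
  R_0-R_\beta=T_0^*\beta^{1/2}\big(I+\beta^{1/2}YY^*\beta^{1/2}\big)^{-1}\beta^{1/2}T_0 .
\]
The operator $\beta^{1/2}YY^*\beta^{1/2}$ has at most $k_0=N(1/\gamma;YY^*)$ eigenvalues
greater than $1$, and $k_0$ does not depend on $\ell$. Hence
$s_{K-k_0}(R_0-R_\beta)\ge\frac12s_K(T_0^*\beta T_0)$, and for small $\ell$
\[
  \sup_kk^{3/d}s_k(R_0-R_\beta)\ge c\gamma\eps^dL .
\]
Here $c$ and $C$ do not depend on $\gamma$ and $\eps$. Given $\Lambda>0$, choose
$\eps^d=\Lambda/\Phi_2(\gamma)$. For large $\gamma$ we have $\gamma L\ge c\Phi_2(\gamma)$. So
the supremum is at least $c\Lambda$, whereas
$\int\Psi(\beta)\,d\sigma\le C\Lambda\Psi(\gamma)/\Phi_2(\gamma)$, which tends to $0$ as
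$\gamma\to\infty$.
\end{proof}

%----------------------------------------------------------------------
\end{document}
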